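\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bn}{\mathbf n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\lz}{\lessapprox}
\newcommand{\eps}{\varepsilon}
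\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rot}{rot}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Sobolev range for the Maxwell-Schr\"odinger equation]{Local well-posedness for the Maxwell-Schr\"odinger equation in an almost optimal range of Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Maxwell-Schr\"odinger equation in the Coulomb gauge is studied for data in $H^s\oplus H^\sigma\oplus H^{\sigma-1}(\R^3)$ with $s>1/2$. Local solutions exist if $\max\{1/2,s-2,(2s-1)/4\}<\sigma<\min\{s+3,2s+1/2\}$, and norm inflation occurs if $\sigma$ lies outside the closure of this interval. Uniqueness and continuous dependence are proved when, in addition, $s>1/2+1/(4\sigma+4)$. For every $s\ge2/3$ this determines the range of well-posedness up to its endpoints. The main tool is an interaction Morawetz identity in two time variables, with a weight singular on the light cone.

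\medskip
\noindent{\bf Mathematics Subject Classification (2020):} 35Q40, 35Q55, 35L70.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Maxwell-Schr\"odinger equation (\textbf{MS}) on $\R^{1+3}$:
\begin{gather*}
i\partial_tu=(\cH(A)+\phi)u,\qquad -\Delta\phi-\partial_t\Div A=|u|^2,\\
(\partial_t^2-\Delta)A+\nabla(\partial_t\phi+\Div A)=J(u,A),
\end{gather*}
with $\cH(A)=-(\nabla-iA)^2$ and $J(u,A)=2\Im\bar u(\nabla-iA)u$. The unknowns are the wave function $u$ of a charged particle and the real potentials $(\phi,A)$ of the field it produces.

Since $(u,\phi,A)\mapsto(e^{if}u,\phi-\partial_tf,A+\nabla f)$ maps solutions to solutions, a gauge has to be fixed. We take the Coulomb gauge $\Div A=0$, in which \textbf{MS} reduces to the system \textbf{MS-C}:
\[
i\partial_tu=(\cH(A)+\phi(u))u,\qquad(\partial_t^2-\Delta)A=PJ(u,A).
\]
Here $\phi(u)=(-\Delta)^{-1}|u|^2$, and $P$ projects onto divergence free fields. The data $(u,A,\partial_tA)(0)$ are taken from
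\[
X^{s,\sigma}=\{(u_0,A_0,A_1)\in H^s\oplus H^\sigma\oplus H^{\sigma-1};\ \Div A_0=\Div A_1=0\}.
\]

We ask for which $(s,\sigma)$ this problem is well-posed. Let $H^{\sigma,b}$ be the space with norm $\|\la\xi\ra^\sigma\la|\tau|-|\xi|\ra^b\tilde B\|_2$, where $\tilde B$ is the space-time Fourier transform. Let $\cA^{\sigma,b}$ be the space of real divergence free fields with $(A,\partial_tA)\in H^{\sigma,b}\oplus H^{\sigma-1,b}$, and let $\cA^{\sigma,b}(I)$ be its restriction to a time interval $I$. Our main result is as follows.

\begin{theorem}\label{main}
Let $s>1/2$ and
\begin{equation}\label{range}
\max\{1/2,\ s-2,\ (2s-1)/4\}<\sigma<\min\{s+3,\ 2s+1/2\}.
\end{equation}

{\rm(1)} For any data in $X^{s,\sigma}$ there are $T>0$ and a solution of \textbf{\textup{MS-C}} such that $(u,A,\partial_tA)\in C([0,T];X^{s,\sigma})$ and
\begin{equation}\label{class}
A\in\cA^{\sigma_0,b}([0,T])\quad\text{for some }\sigma_0,b>1/2.
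\end{equation}

{\rm(2)} If moreover
\begin{equation}\label{curve}
s>\frac12+\frac1{4\sigma+4},
\end{equation}
then the solution with these properties is unique, and it depends continuously on the data as a map from $X^{s,\sigma}$ to $C([0,T];X^{s,\sigma})$.

{\rm(3)} If $s>3/4$, then every solution in $C([0,T];X^{s,\sigma})$ satisfies \eqref{class}, so that uniqueness holds in this space.
\end{theorem}

None of the five bounds in \eqref{range} can be improved, apart from the case of equality.

\begin{theorem}\label{ill}
Let $s>1/2$, and let $\sigma<\max\{1/2,s-2,(2s-1)/4\}$ or $\sigma>\min\{s+3,2s+1/2\}$. Then for any $\eps>0$ there are a smooth solution of \textbf{\textup{MS-C}} and $t\in(0,\eps)$ such that
\[
\|(u,A,\partial_tA)(0)\|_{X^{s,\sigma}}<\eps,\qquad\|(u,A,\partial_tA)(t)\|_{X^{s,\sigma}}>1/\eps .
\]
\end{theorem}

\begin{remark}
(1) For any fixed $s_0\in(1/2,\min\{s,\sigma\}]$, the time $T$ depends only on the norm of the data in $X^{s_0,s_0}$. If $s,\sigma\ge1$, then $T$ is arbitrary.

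(2) Condition \eqref{curve} follows from \eqref{range} if $s\ge2/3$. For such $s$ the two theorems settle the question except at the two endpoints of \eqref{range}. We do not know whether uniqueness holds when \eqref{curve} fails, and we treat neither the endpoints nor $s\le1/2$.
\end{remark}

Nakamitsu-Tsutsumi \cite{NT} solved \textbf{MS} locally for smooth data, and Guo-Nakamitsu-Strauss \cite{GNS} constructed global weak solutions in $X^{1,1}$. Nakamura-Wada \cite{NW1} proved unique local solvability for $s\ge5/3$ and
\[
\max\{4/3,s-2,(2s-1)/4\}\le\sigma\le\min\{s+1,(5s-2)/3\},
\]
with two points excluded. In \cite{NW2} they reached $s\ge11/8$ and $\sigma>1$, with the upper bound $\sigma\le\min\{s+1,3s/2,2s-3/4\}$, and showed that these solutions are global. Both papers include parts of the lower boundary of \eqref{range}, but they obtain continuous dependence only for $\sigma\ge\max\{s-1,(2s+1)/4\}$. Bejenaru-Tataru \cite{BT} proved global well-posedness in $X^{1,1}$ by a wave packet parametrix. They also noted that their argument gives local well-posedness in $X^{s,1}$ for $s>3/4$ and a priori bounds for $s>1/2$. Theorem \ref{main} lowers the regularity of the potential from $\sigma=1$ to any $\sigma>1/2$, and on the line $\sigma=1$ it replaces $3/4$ by $5/8$. It also raises the upper bound for $\sigma$ to the optimal one, and removes the extra condition of \cite{NW1,NW2} for continuity.

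The main difficulty is to estimate $\int B\cdot\nabla u\,\bar v\,dxdt$, where $B$ is a wave and $u,v$ solve Schr\"odinger equations with rough magnetic potentials. We use no parametrix. Instead we pair the local conservation laws at two points $z,z'$ of space-time against the Hessian of $\psi(z-z')$, where
\[
\psi(t,x)=\log\max\{|t|,|x|\}.
\]
The resulting quadratic form is positive up to a harmless term, and it has a singular part on the light cone which dominates the kernel of the wave propagator. This yields the trilinear estimate. That estimate in turn controls the error caused by the Lorentz force, and the argument closes when $\sigma>1/2$.

Our identity is a two-time relative of the interaction Morawetz and bilinear virial identities of \cite{CKSTT,PV}; see \cite{CCL} for a magnetic version. The strategy of bootstrapping frequency localized identities of this kind for a paradifferential flow is used by Ifrim-Tataru \cite{IT}. The truncation of the potential and the use of spaces adapted to the magnetic flow follow \cite{BT}. From \cite{NW1} we take the estimate of $\partial_tu$ in place of spatial derivatives, the identity $P(v\nabla u)=-P(u\nabla v)$, and the comparison of solutions in $X^{0,1/2}$. Temporal frequencies are exploited in a related way in \cite{CHN}, where the sharp range for the Zakharov system in dimensions $d\ge4$ is found.

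Section 2 collects elementary estimates and the properties of $\psi$. Section 3 contains the interaction identity, and Section 4 the multilinear estimates which follow from it. Section 5 treats the linearized equations. Theorem \ref{main} is proved in Sections 6 and 7, and Theorem \ref{ill} in Section 8.

We end the introduction with notation. We write $z=(t,x)$, $\hat x=x/|x|$, $D=-i\nabla$, $\omega=|D|$ and $\Omega=\la D\ra$; $\vee$ and $\wedge$ between numbers denote maximum and minimum. For a function of $z$, $\|\cdot\|_p$ is the space-time norm. The letter $\eta$ denotes cutoffs in $C_0^\infty(\R_t)$, and $\chi$ is a smooth radial function equal to $1$ on the unit ball and supported in its double. We put $S_{\le r}=\chi(D/r)$, and $f=\sum_\lambda f_\lambda=\sum_\lambda S_\lambda f$ is the inhomogeneous Littlewood-Paley decomposition, $\lambda=1,2,4,\dots$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. A function has \emph{frequency} $\lambda$ if $\la\xi\ra\simeq\lambda$ on its spectrum. Implicit constants may depend on the exponents, on the length of the time interval, and on bounds for the norms of the potentials. We write $p\lz q$ if $p\le C_\eps N^\eps q$ for every $\eps>0$, where $N$ is the largest frequency involved. Finally, $c$ denotes small positive constants, and $\delta$ denotes positive exponents which do not depend on $b$.

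\section{Preliminaries}
Put $\cV(A)=2iA\cdot\nabla+|A|^2$, so that $\cH(A)=-\Delta+\cV(A)$ when $\Div A=0$. Put also
\[
\rho_\sigma=\min\{\sigma+1,\ 2\sigma-1/2\}.
\]
The lower bound in \eqref{range} says that $\sigma>1/2$ and $s<\rho_\sigma+1$.

\begin{lemma}\label{fixed}
Let $s,\sigma>1/2$.

{\rm(1)} For $0\le r\le s+1/2$,
\[
\|\phi(u)v\|_{H^r}\ls\|u\|_{H^s}^2\|v\|_{H^r},\qquad\|\omega^{-2}(u_1u_2)u_3\|_2\ls\|u_1\|_2\|u_2\|_{H^s}\|u_3\|_{H^s}.
\]

{\rm(2)} Let $A\in H^\sigma$, $\Div A=0$ and $3/2<r<\rho_\sigma+1$. Then $\|v\|_{H^r}\simeq\|\cH(A)v\|_{H^{r-2}}+\|v\|_2$. By duality, $\cH(A)$ maps $H^{1/2}$ into $H^{-r}$.
\end{lemma}

\begin{proof}
(1) consists of special cases of \cite[Lemma 2.1]{NW1}. For (2), recall that $H^{r_1}\cdot H^{r_2}\subset H^{r_3}$ if $r_1+r_2>0$, $r_3\le r_1\wedge r_2$ and $r_3<r_1+r_2-3/2$. Hence $|A|^2\in H^{r-2}$, and $\cV(A)$ maps $H^{r-\delta}$ into $H^{r-2}$. Interpolation finishes the proof.
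\end{proof}

The next lemma is standard; see for example \cite[Section 2]{GTV}.

\begin{lemma}\label{KG}
Let $0<b'<1-b<1/2$ and $I=[0,T]$ with $T\le1$. If $(\partial_t^2-\Delta+1)B=F$ on $I$, then
\begin{gather*}
\|B\|_{\cA^{\sigma,b}(I)}\ls\|(B,\partial_tB)(0)\|_{H^\sigma\oplus H^{\sigma-1}}+\|1_IF\|_{H^{\sigma-1,b-1}},\\
\|1_IF\|_{H^{\sigma-1,b-1}}\ls T^{1-b-b'}\|F\|_{H^{\sigma-1,-b'}} .
\end{gather*}
Likewise $\|\int_0^tg\|_{H^b(I;L^2)}\ls T^{1-b-b'}\|g\|_{H^{-b'}(\R;L^2)}$, and multiplication by $1_I$ is bounded on $H^{\pm b'}(\R;L^2)$.
\end{lemma}

A \emph{half-wave} is a function $e^{\pm it\omega}f$. We define $\|B\|_W$ as the infimum of $\sum_\pm\int\|f_{\pm,\tau}\|_2d\tau$ over all representations $B=\sum_\pm\int e^{i\tau t}e^{\pm it\omega}f_{\pm,\tau}d\tau$. Then $H^{0,b}\subset W$ for $b>1/2$. If $m\in C_0^\infty(\R^3\setminus0)$, stationary phase shows that the kernel $K$ of $e^{\pm it\omega}m(D/\mu)$ satisfies
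\begin{equation}\label{kernel}
|K(z)|\ls\mu^3\la\mu t\ra^{-1}\la\mu(|x|-|t|)\ra^{-20}.
\end{equation}
Moreover $|K(z)|\ls\mu^3\la\mu z\ra^{-20}$ if both $\hat x$ and $-\hat x$ stay away from the directions in $\operatorname{supp}m$.

For a unit vector $e$ we use the local smoothing norm (cf.\ \cite{KPV})
\[
\|u\|_{L_e}^2=\sup_{y\in\R,\,|\theta|\le1}\int\!\!\int_{e\cdot x=y+\theta t}|u|^2\,dS(x)\,dt .
\]
We denote by $\|B\|_{M_e}$ the best constant in $\|Bu\|_2\le\|B\|_{M_e}\|u\|_{L_e}$, for $u$ supported in a given bounded time interval $I$. Both norms are invariant under translations in $x$.

\begin{lemma}\label{lateral}
If the spectrum of $B$ lies in a ball of radius $\nu\ge1$ with arbitrary center, then $\|B\|_{M_e}\ls\nu(\log2\nu)^{1/2}\|B\|_W$. If $B$ has frequency $\mu$, then $\|B\|_{L^2(I;L^\infty)}\lz\mu\|B\|_W$.
\end{lemma}

\begin{proof}
We may assume that $B$ is a half-wave. The second claim follows from \eqref{kernel} and the $TT^*$ argument.

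For the first, suppose that the center $\zeta$ satisfies $|\zeta|\ge4\nu$. Put $x'=x\pm t\hat\zeta$ and $t'=t\nu^2/|\zeta|$. In the variable $\xi'=(\xi-\zeta)/\nu$, the phase of the kernel of $e^{\pm it\omega}\chi((D-\zeta)/\nu)$ is $\nu x'\cdot\xi'\pm t'h(\xi')$ up to a constant. Here $h$ is uniformly smooth and its Hessian has rank two uniformly. Since $|t'|\ls\nu$, the kernel is bounded by
\[
C\nu^3\la t'\ra^{-1}\la\nu x'/\la t'\ra\ra^{-3}\ls\nu^3\la\nu x'\ra^{-1}\la x'\ra^{-2}.
\]
Its supremum over $\{e\cdot x'=y\}$ has norm $O(\nu^2\log2\nu)$ in $L^1_y$. By $TT^*$, the supremum of $|B|$ over $\{e\cdot x'=y,\ t\in I\}$ has the required norm in $L^2_y$.

If $|\zeta|<4\nu$, we split the ball into dyadic annuli, and each annulus into boundedly many balls of the previous kind. The part of bounded frequency is handled by the Sobolev inequality.
\end{proof}

Fix positive even functions $\vartheta\simeq\la x\ra^{-20}$ on $\R^3$ and $\Phi\simeq\la z\ra^{-10}$ on $\R^4$ with compactly supported Fourier transforms. They are obtained by convolving these weights with $|f|^2$, $\hat f\in C_0^\infty$. Put $\vartheta_\kappa=\kappa^3\vartheta(\kappa\cdot)$ and $\Phi_\mu=\mu^4\Phi(\mu\cdot)$. If the spectrum of $f$ lies in $|\xi|\ls\kappa$, then $|f|^2\ls\vartheta_\kappa*|f|^2$. More generally, let $m_j$ be symbols on $\R^6$, supported in boundedly overlapping balls of radius $O(\kappa)$, with $|\partial^\alpha m_j|\ls\kappa^{-|\alpha|}$. Then we have the familiar pointwise inequality
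\begin{equation}\label{bessel}
\sum_j|m_j(D)F|^2\ls(\vartheta_\kappa\otimes\vartheta_\kappa)*|F|^2 .
\end{equation}
Indeed, for $\kappa=1$ and $\sum|\alpha_j|^2=1$ the symbol $\sum\alpha_jm_j$ is bounded in $H^{20}$, so \eqref{bessel} follows from the Schwarz inequality. We also recall that if $m(D)$ has kernel $k$, then
\begin{equation}\label{comm}
[m(D),a]f(x)=-\int\!\!\int_0^1k(y)\,(y\cdot\nabla a)(x-\theta y)\,f(x-y)\,d\theta dy .
\end{equation}

We turn to the weight. Put $\psi_\mu=\Phi_\mu*\psi$. With $\delta_0$ the Dirac measure, define for $G\in\mathbb C^3$
\[
R[G]=\frac{\delta_0(|x|-|t|)}{|x|}|\hat x\times G|^2+\frac{1_{|x|>|t|}}{|x|^2}|\hat x\cdot G|^2,\qquad R_\mu(z)[G]=(\Phi_\mu*R[G])(z).
\]
As quadratic forms, $R_\mu*_x\vartheta_\mu\ls R_\mu$, and $R_\mu\ls(\mu/\ell)^4R_\ell$ for $\mu\ge\ell$. Greek indices run over $0,\dots,3$, with $\partial_0=\partial_t$, and Latin indices over $1,2,3$.

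\begin{lemma}\label{weight}
Let $\mu\ge1$.

{\rm(1)} Let $(F_{\alpha\beta})$ be an antisymmetric complex matrix, $E=(F_{01},F_{02},F_{03})$ and $G=(F_{23},F_{31},F_{12})$. Then
\[
\sum_{\alpha,\beta,k}\partial_\alpha\partial_\beta\psi_\mu(z)F_{\alpha k}\bar F_{\beta k}\ge\tfrac12R_\mu(z)[G]-C\mu^2\la\mu z\ra^{-1}|E|^2 .
\]

{\rm(2)} $R_\mu(z)[G]\gtrsim\mu^2\la\mu t\ra^{-1}\la\mu(|x|-|t|)\ra^{-10}\bigl(|\hat x\times G|^2+\la\mu t\ra^{-1}|G|^2\bigr)$.

{\rm(3)} Let $\partial^n$ be a derivative of order $n\ge1$, of order at most two in $t$. Then $|\partial^n\psi_\mu|\ls\mu^n\la\mu z\ra^{-1}$, and for $|\xi|\ge1$
\[
|(\eta\,\partial^n\psi_\mu)^\sim(\tau,\xi)|\ls|\xi|^{n-3}\la|\tau|-|\xi|\ra^{-1}\la\tau/\mu\ra^{-4}.
\]
\end{lemma}

\begin{proof}
(1) The Hessian of $\psi$ is the sum of three parts. In $|x|>|t|$ it is the spatial matrix $(1-2\hat x\otimes\hat x)/|x|^2$, which contributes $2|\hat x\cdot G|^2/|x|^2$. In $|x|<|t|$ its only entry is $\partial_t^2\psi=-t^{-2}$, which contributes $-|E|^2/t^2$. On the cone it is $|x|^{-1}\delta_0(|x|-|t|)$ times the tensor square of $(-\operatorname{sgn}t,\hat x)$. This contributes the same measure times
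\[
|(\operatorname{sgn}t)E+\hat x\times G|^2\ge\tfrac12|\hat x\times G|^2-|E|^2.
\]
The measure multiplying $-|E|^2$ is homogeneous of degree $-2$, and it gives mass $O(\la z\ra^{-1})$ to the unit ball around $z$. Convolution with $\Phi_\mu$ proves (1).

(2) By scaling and symmetry let $\mu=1$ and $t\ge0$. Restrict the convolution to the points $z'=(t',y)$ in the unit ball around $(t+3,(t+3)\hat x)$. There $\Phi(z-z')\gtrsim\la|x|-t\ra^{-10}$ and $(\hat y\cdot\hat x)^2\ge1/2$. The two measures in $R$ give this ball masses $\simeq\la t\ra^{-1}$ and $\simeq\la t\ra^{-2}$. They and the ball are invariant under rotations about $\hat x$. The averages of $|\hat y\times G|^2$ and $|\hat y\cdot G|^2$ over these rotations are at least $\frac12|\hat x\times G|^2$ and $\frac12|\hat x\cdot G|^2$. This proves (2).

(3) The first bound follows from $|\partial\psi|\ls1/|z|$. Next, $\Delta\psi=|x|^{-1}\delta_0(|x|-|t|)+|x|^{-2}1_{|x|>|t|}$. Hence for $\xi\ne0$ the Fourier transform of $\psi$ in $x$ is a constant times
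\[
|\xi|^{-3}\Psi(t|\xi|),\qquad\Psi(r)=\sin|r|+\int_{|r|}^\infty\frac{\sin y}y\,dy .
\]
The function $\Psi$ is $C^2$. Each of $\Psi,\Psi',\Psi''$ has the form $\sum_\pm e^{\pm ir}m_\pm(r)$ with $m_\pm$ of bounded variation on $\R$, because $\int_r^\infty e^{iy}y^{-1}dy=ie^{ir}\int_0^\infty e^{-y}(r+iy)^{-1}dy$ for $r>0$. Thus the transform of $\partial^n\psi$ is $|\xi|^{n-3}\sum_\pm e^{\pm it|\xi|}m_\pm(t,\xi)$, with $m_\pm$ bounded and of bounded variation in $t$, uniformly in $\xi$. This form is preserved by convolution with an integrable function. Multiplying by $\eta$ and transforming in $t$, we get the factor $\la|\tau|-|\xi|\ra^{-1}$. Further time derivatives can be put on $\Phi_\mu$ or $\eta$ at the cost of $\mu$ each, which gives the last factor.
\end{proof}

\section{Estimates for Schr\"odinger equations with truncated potentials}
In this section and the next we fix $b>1/2$ and
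\begin{equation}\label{gamma}
\frac12<\sigma\le2,\qquad\frac3{2\sigma+2}<\gamma<1 .
\end{equation}
A \emph{$\lambda$-potential} is a field $a$ in a fixed bounded subset of $\cA^{\sigma,b}$ with spectrum in $|\xi|\ls\lambda^\gamma$. It satisfies
\[
\|a_\kappa\|_W+\kappa^{-1}\|\partial_ta_\kappa\|_W\ls\kappa^{-\sigma},\qquad\|a\|_\infty\ls\lambda^\gamma .
\]
Since $a$ is smooth in $x$, real and divergence free, the equation
\begin{equation}\label{trunc}
i\partial_tU+\Delta U=2ia\cdot\nabla U
\end{equation}
has a unitary propagator $\mathcal U_a(t)$ on $L^2$, with $\mathcal U_a(0)=1$. A \emph{$\lambda$-solution} is a solution of \eqref{trunc} with $\|U(0)\|_2\le1$.

Let $\lambda$ be large and $\lambda^\gamma\le\ell\le\lambda^{\gamma_1}$, where $\gamma_1<1$ is arbitrary but fixed. A \emph{packet} with center $\xi_0$, $|\xi_0|\simeq\lambda$, is a function
\[
u=\eta(t)\,m((D-\xi_0)/\ell)\,U,
\]
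where $U$ is a $\lambda$-solution and $m\in C_0^\infty(\R^3)$. All estimates are uniform for $m$ in bounded subsets of $C_0^\infty$. We write $e=\xi_0/|\xi_0|$. If $u$ is a packet, then so are its translates in $x$ and the components of $\ell^{-1}(D-\xi_0)u$ and $\lambda^{-1}Du$. \emph{Packets in the same formula may come from different potentials.}

For $1\le\kappa\ls\ell$ we put
\[
\Gamma_\kappa=\lambda^{-1/2}\min\{\kappa,(\ell/\kappa)^{1/2}\}\gtrsim\lambda^{-1/2}.
\]
Both $\Gamma_\kappa$ and $\kappa^{1-\sigma}\Gamma_\kappa$ are largest at $\kappa=\ell^{1/3}$. Hence \eqref{gamma} gives
\begin{equation}\label{gain}
\frac\lambda\ell\kappa^{1-\sigma}\Gamma_\kappa\le\lambda^{1/2}\ell^{-(1+\sigma)/3}\le\lambda^{-\delta},\qquad\Gamma_\kappa\le\lambda^{-\delta},\qquad\frac\ell\lambda\le\lambda^{-\delta}.
\end{equation}
The interaction functional is
\[
\cI_\mu(f,g)=\iint R_\mu(z-z')[\nabla f(z)\times\nabla g(z')]\,dzdz' .
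\]

\begin{proposition}\label{key}
Let $u,v$ be packets with centers $\xi_0,\xi_0'$. Put $\ell'=\ell+|\xi_0-\xi_0'|$ and let $1\le\mu\ls\ell$. Then
\[
\|u\|_{L_e}\lz\lambda^{-1/2},\qquad\cI_\mu(u,\bar v)+\cI_\mu(u,v)\lz\lambda\ell' .
\]
\end{proposition}

We prove this by improving the following assumption, in which $\Lambda\ge1$ is a power of $\lambda$. By Bernstein's inequality it holds if the power is large.

\begin{assumption}\label{A}
For all packets $u,v$ with a common center and all $1\le\mu\ls\ell$,
\[
\|u\|_{L_e}^2\lz\Lambda/\lambda,\qquad\cI_\mu(u,\bar v)\lz\lambda\ell\Lambda^2 .
\]
\end{assumption}

\begin{lemma}\label{tri}
Let Assumption {\rm\ref{A}} hold, and let $u,v$ be packets with a common center. Let $B$ have frequency $\kappa\ls\ell$, and let $w$ have spectrum in $|\xi|\le2\vee c\kappa$. Then
\[
\Bigl|\int wBu\bar v\,dz\Bigr|\lz\Lambda\Gamma_\kappa\,(\|w\|_\infty+\lambda^{-1}\|\partial_tw\|_\infty)(\|B\|_W+\lambda^{-1}\|\partial_tB\|_W).
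\]
\end{lemma}

\begin{proof}
Normalize the last two factors to be $1$. Lemma \ref{lateral} gives the bound $\|Bu\|_2\|v\|_2\lz\kappa(\Lambda/\lambda)^{1/2}$, which suffices if $\kappa\le\ell^{1/3}$. Let $\kappa>\ell^{1/3}$. We use a smooth partition of unity indexed by the lattice $c\kappa\mathbb Z^3$, and write $f^j$ for the piece of $f$ with spectrum in $|\xi-j|\le2c\kappa$. It is enough to treat one piece $B^d$, where $|d|\simeq\kappa$.

\emph{Case $|e\cdot d|>|d|/2$.} The frequencies $\xi_1$ of $u$ and $\xi_2$ of $v$ which contribute satisfy $\xi_2-\xi_1=d+O(c\kappa)$ and $\xi_1=\xi_0+O(\ell)$. There $||\xi_1|^2-|\xi_2|^2|\simeq\lambda\kappa$. Let $L$ be the bilinear operator whose symbol is $(|\xi_1|^2-|\xi_2|^2)^{-1}$ times smooth cutoffs to these two conditions. In the variables $(\xi_2-\xi_1,\xi_1)$ this symbol is $(\lambda\kappa)^{-1}$ times a bump function. So $L(u,\bar v)$ is a superposition of products of translates, of total mass $O((\lambda\kappa)^{-1})$.

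Put $f=(i\partial_t+\Delta)u$ and $f'=(i\partial_t+\Delta)v$. In the integral we may replace $u\bar v$ by
\[
i\partial_tL(u,\bar v)-L(f,\bar v)+L(u,\bar f').
\]
By \eqref{trunc} and Lemma \ref{lateral},
\[
\|f\|_2+\|f'\|_2\lz1+(\lambda\Lambda)^{1/2}\sum_{\nu\ls\ell}\nu^{1-\sigma}\ls\lambda\Lambda^{1/2},\qquad
\|wB^d\|_{M_e}+\lambda^{-1}\|\partial_t(wB^d)\|_{M_e}\lz\kappa .
\]
After an integration by parts in $t$, the integral is therefore $\lz(\lambda\kappa)^{-1}\lambda\kappa\,\lambda^{-1/2}\Lambda\ls\Lambda\Gamma_\kappa$.

\emph{Case $|e\cdot d|\le|d|/2$.} The integral is bounded by finitely many terms $\int|B^d|g$, where
\[
g=\sum_j|u^j||v^{j+d'}|,\qquad d'=d+O(c\kappa).
\]
We may assume that $B^d$ is a half-wave of norm $1$. By $TT^*$,
\[
\Bigl(\int|B^d|g\Bigr)^2\ls\iint|K(z-z')|g(z)g(z')\,dzdz',
\]
where $K$ is as in \eqref{kernel}, with $\mu=\kappa$ and a symbol supported in $|\xi-d|\ls c\kappa$. Let $\bn(z)$ be the unit vector in the direction $\hat x\times e$ if $\hat x$ is within $O(c)$ of $\pm\hat d$, and in the direction $d\times e$ otherwise. The two bounds for $K$ and Lemma \ref{weight}(2) give
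\begin{equation}\label{dom}
|K(z)|\,|\bn(z)\cdot G|^2\ls\kappa R_\kappa(z)[G].
\end{equation}

Fix $z,z'$, and put $\bn=\bn(z-z')$ and $q(\xi,\xi')=\bn\cdot(\xi\times\xi')$. Then $Q=|q(\xi_0,d')|\gtrsim\lambda\kappa$, with a constant independent of $c$. Call a pair $(j,l)$ \emph{good} if $|q(j,l)|\ge Q/3$. For $j,l=\xi_0+O(\ell)$ we have, up to errors $O(\ell\kappa)\ll Q$,
\begin{gather*}
q(j+d',l+d')=q(j,l),\\
q(j,l+d')=q(j,l)+q(\xi_0,d'),\qquad q(j+d',l)=q(j,l)-q(\xi_0,d').
\end{gather*}
If $|q(j,l)|\ge Q/2$, then $(j,l)$ and $(j+d',l+d')$ are good. Otherwise $(j,l+d')$ and $(j+d',l)$ are good. We pair the four factors in each term of $g(z)g(z')$ accordingly, and obtain
\[
g(z)g(z')\ls\sum_{f_1,f_2\in\{u,v\}}\ \sum_{(j,l)\text{ good}}|f_1^j(z)|^2|f_2^l(z')|^2 .
\]
If $c$ is small, $\lambda\kappa/q$ is a bounded symbol, smooth on the scale $\kappa$, on the frequency support of each good pair. Hence \eqref{bessel} bounds the inner sum by
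\[
C(\lambda\kappa)^{-2}\iint\vartheta_\kappa(x-y)\vartheta_\kappa(x'-y')\,\bigl|\bn\cdot(\nabla f_1(t,y)\times\nabla\bar f_2(t',y'))\bigr|^2dydy'.
\]
By \eqref{dom} and $R_\kappa*_x\vartheta_\kappa\ls R_\kappa$ we conclude that
\[
\Bigl(\int|B^d|g\Bigr)^2\ls\lambda^{-2}\kappa^{-1}\sum_{f_1,f_2}\cI_\kappa(f_1,\bar f_2)\lz\frac{\ell\Lambda^2}{\lambda\kappa}=\Lambda^2\Gamma_\kappa^2 .\qedhere
\]
\end{proof}

A \emph{density} is a product $g=u_1\bar u_2$ of two packets which have the same center and come from the same $\lambda$-solution. Its \emph{flux} is $\mathbf j=Du_1\,\bar u_2+u_1\overline{Du_2}$. The next lemma estimates the failure of the conservation law $\partial_tg+\Div\mathbf j=0$.

\begin{lemma}\label{cons}
Let Assumption {\rm\ref{A}} hold. Let $w$ have spectrum in $|\xi|\ls\ell$, and suppose that
\begin{equation}\label{wcond}
\|w\|_\infty+\lambda^{-1}\|\partial_tw\|_\infty\lz1,\qquad\|w_\nu\|_{M_e}\lz\lambda\Gamma_\nu/\nu\quad(\nu\ge2).
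\end{equation}
Then $|\int(g\,\partial_tw+\mathbf j\cdot\nabla w)\,dz|\lz1+\lambda^{-\delta}\Lambda$ for every density $g$.
\end{lemma}

\begin{proof}
Write $u_k=\eta\,m_k(D)U$. Then
\begin{gather*}
\partial_tg+\Div\mathbf j=2a\cdot\nabla g-i(r_1\bar u_2-u_1\bar r_2),\\
r_k=i\eta'm_k(D)U+2i\eta\,[m_k(D),a]\cdot\nabla U .
\end{gather*}
The terms with $\eta'$ contribute $O(\|w\|_\infty)$. In the commutator only the frequencies $\xi_0+O(\ell)$ of $U$ matter. By \eqref{comm} it therefore suffices to bound, for $\kappa\ls\ell$,
\[
\mathrm I=\int(a_\kappa\cdot\nabla w)\,u\bar v\,dz,\qquad\mathrm{II}=\frac\lambda\ell\int w\,(\nabla a_\kappa)\,u\bar v\,dz,
\]
where $a$ is any $\lambda$-potential and $u,v$ are any packets with center $\xi_0$.

For the part of $w$ with spectrum in $|\xi|\le2\vee c\kappa$, Lemma \ref{tri} gives $|\mathrm I|+|\mathrm{II}|\lz(\lambda/\ell)\kappa^{1-\sigma}\Gamma_\kappa\Lambda$. The remaining pieces $w_\nu$ have $\nu\ge2$ and $\nu\gtrsim\kappa$. For them we put $a_\kappa,w_\nu$ in $M_e$ and $u,v$ in $L_e$. Since $\sigma\le2$, this gives
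\[
|\mathrm I|\lz\kappa^{1-\sigma}\Gamma_\nu\Lambda\ls(1+\nu^{1-\sigma})\Gamma_\nu\Lambda,\qquad
|\mathrm{II}|\lz\frac\lambda\ell\,\frac{\kappa^{2-\sigma}}\nu\Gamma_\nu\Lambda\ls\frac\lambda\ell\nu^{1-\sigma}\Gamma_\nu\Lambda .
\]
The lemma now follows from \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{key}}]
Let Assumption \ref{A} hold.

\emph{Step 1: local smoothing.} Let $h$ be a primitive of a Schwartz function on $\R$ whose Fourier transform has compact support and equals $1$ on a large interval. Take $w=h(\ell(e\cdot x-\theta t-y))$. For $\nu\ge2$ we have $|w_\nu|\ls\la\nu(e\cdot x-\theta t-y)\ra^{-2}$, so $\|w_\nu\|_{M_e}\ls\nu^{-1/2}$ and \eqref{wcond} holds. For $g=|u|^2$, whose spectrum lies in $|\xi|\ls\ell$, the integral in Lemma \ref{cons} equals
\[
\int\!\!\int_{e\cdot x=y+\theta t}\bigl\{(2|\xi_0|-\theta)|u|^2+2\Re\bar u\,e\cdot(D-\xi_0)u\bigr\}\,dSdt .
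\]
The second term is $\lz\ell\Lambda/\lambda$ in absolute value. Hence
\begin{equation}\label{step1}
\lambda\|u\|_{L_e}^2\lz1+\lambda^{-\delta}\Lambda .
\end{equation}

\emph{Step 2: two bounds for densities.} We claim that every density satisfies
\begin{equation}\label{dens}
\sup_z\int\mu\la\mu(z-z')\ra^{-1}|g(z')|dz'\lz\Lambda/\lambda,\qquad\|\Sigma^{-1}\tilde g_\nu\|_2\lz\Lambda\Gamma_\nu,
\end{equation}
where $\Sigma=\la|\tau|-|\xi|\ra^{1/2}\la\tau/\lambda\ra^2$. For the first bound we use the $L_e$ norms where $|e\cdot(x-x')|\le\lambda$, and $\|g\|_1\ls1$ elsewhere. If $B$ has frequency $\nu\ls\lambda$, the Schwarz inequality gives $\|B\|_W+\lambda^{-1}\|\partial_tB\|_W\lz\|\Sigma\tilde B\|_2$. The second bound thus follows by duality from Lemma \ref{tri} with $w=1$.

Packets have compact support in time, so below we may multiply $\partial^n\psi_\mu$ by a cutoff in $t$. By Lemma \ref{weight}(3) its Fourier transform is then $O(|\xi|^{n-3}\Sigma^{-2})$ for $|\xi|\ge1$. This has two consequences for densities $g,g'$ with arbitrary centers.

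First, let $w=\partial_\beta\psi_\mu*g'$. Then $\|w\|_\infty+\mu^{-1}\|\partial_tw\|_\infty\lz\Lambda/\lambda$. By Lemma \ref{lateral}, $\|w_\nu\|_{M_e}\lz\nu\cdot\nu^{-2}\Lambda\Gamma_\nu$ for $\nu\ge2$ and any $e$. So $(\lambda/\Lambda)w$ satisfies \eqref{wcond}, and
\begin{equation}\label{c1}
\Bigl|\int(g\,\partial_tw+\mathbf j\cdot\nabla w)\,dz\Bigr|\lz\lambda^{-1}(\Lambda+\lambda^{-\delta}\Lambda^2).
\end{equation}
Second, if $\partial^4$ contains at least two derivatives in $x$, then
\begin{equation}\label{c2}
\Bigl|\int g\,(\partial^4\psi_\mu*g')\,dz\Bigr|\lz\frac{\mu\Lambda}\lambda+\sum_{2\le\nu\ls\ell}\nu\Lambda^2\Gamma_\nu^2\lz\frac\ell\lambda\Lambda^2 .
\end{equation}
Here the first term accounts for $S_1g'$, for which we let two spatial derivatives fall on the kernel of $S_1$.

\emph{Step 3: the identity.} For a kernel $k$ and a polynomial $p(\xi_1,\dots,\xi_4)$, define $[k,p]$ by linearity and
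\[
[k,\xi_1^{n_1}\xi_2^{n_2}\xi_3^{n_3}\xi_4^{n_4}]=\iint k(z-z')\,(D^{n_1}u\,\overline{D^{n_2}u})(z)\,(\overline{D^{n_3}v}\,D^{n_4}v)(z')\,dzdz'
\]
for multi-indices $n_i$. Integration by parts in $x$ and in $x'$ gives
\begin{equation}\label{ibp}
[k,(\xi_1-\xi_2)p]=[k,(\xi_3-\xi_4)p]=i[\nabla k,p].
\end{equation}
Introduce the four-vectors
\[
V_i=(1,2\xi_i),\qquad\fa=\tfrac12(V_1+V_2),\qquad\fb=\tfrac12(V_3+V_4),\qquad\fd=(0,\xi_1-\xi_2).
\]
Then $V_1=\fa+\fd$ and $V_2=\fa-\fd$. By \eqref{ibp} we may also substitute $V_3=\fb+\fd$ and $V_4=\fb-\fd$ inside the brackets. Write $(V\wedge V')_{\alpha\beta}=V_\alpha V'_\beta-V_\beta V'_\alpha$, and define the symmetric bilinear form
\[
\mathcal B(F,F')=\sum_{\alpha,\beta,k}[\partial_\alpha\partial_\beta\psi_\mu,F_{\alpha k}F'_{\beta k}],\qquad\mathcal B(F)=\mathcal B(F,F).
\]
The products $V_1\wedge V_3$ and $V_2\wedge V_4$ equal $\fa\wedge\fb\pm(\fa-\fb)\wedge\fd$. The products $V_1\wedge V_4$ and $V_2\wedge V_3$ equal $\fa\wedge\fb\mp(\fa+\fb)\wedge\fd$. Therefore
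\begin{align}
\mathcal B(V_1\wedge V_3,V_2\wedge V_4)&=\mathcal B(\fa\wedge\fb)-\mathcal B((\fa-\fb)\wedge\fd),\label{id1}\\
\mathcal B(V_1\wedge V_4,V_2\wedge V_3)&=\mathcal B(\fa\wedge\fb)-\mathcal B((\fa+\fb)\wedge\fd).\label{id2}
\end{align}

The left-hand side of \eqref{id1} is the integral of the form in Lemma \ref{weight}(1), taken at $z-z'$, with
\[
F=(u,2Du)(z)\wedge\overline{(v,2Dv)(z')}.
\]
Here $G=4\nabla u(z)\times\nabla\bar v(z')$ and $E=2\{u\,\overline{(D-\xi_0)v}-\bar v\,(D-\xi_0)u\}$. Thus $E$ is a sum of products of packets with coefficients $O(\ell')$. By \eqref{dens} the left-hand side is at least $8\cI_\mu(u,\bar v)$, up to an error $\lz\ell'^2\mu\Lambda/\lambda$. In the same way the left-hand side of \eqref{id2} controls $\cI_\mu(u,v)$.

\emph{Step 4: the right-hand sides.} We expand all polynomials in the variables $(\xi_i-\xi_0)/\ell$, $i=1,2$, and $(\xi_i-\xi_0')/\ell$, $i=3,4$. A monomial $p$ then corresponds to a product $g(z)g'(z')$ of densities. The coefficients of $\fa$ and $\fb$ are $O(\lambda)$, and those of $\fa-\fb$ are $O(\ell')$. By \eqref{ibp} and \eqref{c2},
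\[
|\mathcal B((\fa-\fb)\wedge\fd)|\lz\ell'^2\ell\lambda^{-1}\Lambda^2,\qquad|\mathcal B((\fa+\fb)\wedge\fd)|\lz\lambda\ell\Lambda^2 .
\]
Next,
\[
\mathcal B(\fa\wedge\fb)=\sum_{\alpha,\beta,k}[\partial_\alpha\partial_\beta\psi_\mu,\ \fa_\alpha\fb_k(\fa\wedge\fb)_{\beta k}-\fb_\alpha\fa_k(\fa\wedge\fb)_{\beta k}].
\]
Since $\fa\wedge\fb=\fa\wedge(\fb-\fa)$, the polynomial $\fb_k(\fa\wedge\fb)_{\beta k}$ has coefficients $O(\lambda^2\ell')$. Since $\fa=(1,\xi_1+\xi_2)$, for each monomial $p$ the sum $\sum_\alpha[\partial_\alpha\partial_\beta\psi_\mu,\fa_\alpha p]$ is exactly the integral in \eqref{c1}. The terms with $\fb_\alpha$ have the same form with $z$ and $z'$ exchanged. Hence $|\mathcal B(\fa\wedge\fb)|\lz\lambda\ell'(\Lambda+\lambda^{-\delta}\Lambda^2)$, and we arrive at
\begin{equation}\label{final}
\begin{split}
\cI_\mu(u,\bar v)&\lz\lambda\ell'(\Lambda+\lambda^{-\delta}\Lambda^2)+\ell'^2\ell\lambda^{-1}\Lambda^2,\\
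\cI_\mu(u,v)&\lz\lambda\ell'(\Lambda+\lambda^{-\delta}\Lambda^2)+\lambda\ell\Lambda^2 .
\end{split}
\end{equation}

For a common center we have $\ell'=\ell$. Then \eqref{step1} and the first line of \eqref{final} show that Assumption \ref{A} holds with $\Lambda$ replaced by $\Lambda^{1/2}\vee\lambda^{-\delta/2}\Lambda$. After finitely many repetitions it holds with $\Lambda=\lambda^\eps$, for any given $\eps>0$. This means that it holds with $\Lambda=1$. Now \eqref{step1} and \eqref{final} give the proposition.
\end{proof}

We put
\[
\cT(B,u,v)=\int\Bigl|\int B\cdot\nabla u\,\bar v\,dx\Bigr|dt .
\]
This quantity does not change if an argument is multiplied by $e^{i\tau t}$.

\begin{corollary}\label{null}
Let $B$ be divergence free, of frequency $\mu$, with $\|B\|_W\le1$, and let $u,v$ be packets. If $\mu\ls\ell$ and the centers coincide, then $\cT(B,u,v)\lz\lambda\Gamma_\mu$. If $\ell\le\mu\ls\lambda$, then $\cT(B,u,v)\lz(\lambda/\ell)^2\lambda^{1/2}$ for arbitrary centers.
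\end{corollary}

\begin{proof}
Lemma \ref{lateral} and Proposition \ref{key} give $\cT\lz\mu\lambda^{1/2}$, so let $\mu>\ell^{1/3}$. We may assume that $B$ is a divergence free half-wave. With $G=\nabla\bar v\times\nabla u$ we have $\int B\cdot\nabla u\,\bar v\,dx=\int(\omega^{-2}\rot B)\cdot G\,dx$. Hence by $TT^*$
\[
\cT^2\ls\mu^{-2}\iint|G(z)\cdot K(z-z')\bar G(z')|\,dzdz',
\]
where $K$ is the kernel of $e^{\pm it\omega}m(D/\mu)P$ with $m$ radial.

We have $K=-\Delta k+\nabla^2k$, where $k$ is the radial kernel of $e^{\pm it\omega}m(D/\mu)\omega^{-2}$. So $K(z)$ is diagonal in a real orthonormal basis $\bn_1=\hat x,\bn_2,\bn_3$. Its eigenvalues $K_i$ obey \eqref{kernel}, and $K_1=-2|x|^{-1}\partial_rk$ gains a further factor $\la\mu x\ra^{-1}$. By Lemma \ref{weight}(2),
\[
\sum_i|K_i(z)||\bn_i\cdot G'|^2\ls\mu R_\mu(z)[G']\qquad(G'\in\mathbb C^3).
\]
Each form $q(y_1,y_2)=\bn_i\cdot(y_1\times y_2)$ satisfies the Pl\"ucker relation
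\[
q(y_1,y_2)q(y_3,y_4)=q(y_1,y_3)q(y_2,y_4)-q(y_1,y_4)q(y_2,y_3).
\]
We apply it to $\nabla u(z),\nabla\bar v(z),\nabla\bar u(z'),\nabla v(z')$ and obtain
\[
\cT^2\ls\mu^{-1}\{\cI_\mu(u,\bar u)+\cI_\mu(v,\bar v)+\cI_\mu(u,v)+\cI_\mu(v,u)\}.
\]
Both claims follow from Proposition \ref{key}, the second by means of $\cI_\mu\ls(\mu/\ell)^4\cI_\ell$.
\end{proof}

For $\beta\in\R$ we put $\|w\|_{Y_a^\beta}=\|\mathcal U_a(t)^{-1}w\|_{H^\beta(\R;L^2)}$. If $\beta>1/2$, Fourier inversion in $t$ writes $w$ as a superposition of functions $e^{i\tau t}U$, with $U$ a $\lambda$-solution, of total mass $O(\|w\|_{Y_a^\beta})$. We use this to show that the flow moves frequencies by at most $O(\lambda^\gamma)$.

\begin{lemma}\label{persist}
For any $n$ there is $C_n$ with the following property. If $F\subset\{|\xi|\simeq\lambda\}$ and $\operatorname{dist}(F,F')\ge C_n\lambda^\gamma$, then $1_F(D)\mathcal U_a(t)1_{F'}(D)$ and $1_{F'}(D)\mathcal U_a(t)1_F(D)$ have norm $O(\lambda^{-n})$ on $L^2$, for $t$ in a bounded interval $I\ni0$.
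\end{lemma}

\begin{proof}
By taking adjoints and translating time, it suffices to treat the first operator. Let $\ell=\lambda^\gamma$, and let $\chi_j$, $j\in\ell\mathbb Z^3$, be a smooth partition of unity on the scale $\ell$. Let $U$ be a $\lambda$-solution such that $U(0)$ has spectrum in $F'$. For $|j|\simeq\lambda$ put $y_j=\|\chi_j(D)U\|_{Y_a^\beta(I)}$, where $1/2<\beta<1$, and $y_j^*=\max_{|j'-j|\ls\ell}y_{j'}$.

The function $\chi_j(D)U$ solves \eqref{trunc} with the source $f_j=2i[\chi_j(D),a]\cdot\nabla U$. Trivially $y_j\ls\lambda^2$ and $\|f_j\|_{Y_a^0(I)}\ls\lambda^2y_j^*$. The derivatives of $a$ are divergence free. So \eqref{comm}, Corollary \ref{null} and \eqref{gain} give
\[
\|f_j\|_{Y_a^{-\beta}(I)}\lz\ell^{-1}\sum_{\kappa\ls\ell}\kappa^{1-\sigma}\lambda\Gamma_\kappa\,y_j^*\lz\lambda^{-\delta}y_j^* .
\]
If $\beta$ is close to $1/2$, interpolation gives $\|f_j\|_{Y_a^{\beta-1}(I)}\ls\lambda^{-\delta/2}y_j^*$. Therefore $y_j\ls\|\chi_j(D)U(0)\|_2+\lambda^{-\delta/2}y_j^*$. Starting from $j$ near $F$, we can iterate this any prescribed number of times before meeting $F'$, provided that $C_n$ is large. Summation over $j$ finishes the proof.
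\end{proof}

\section{Multilinear estimates}
A \emph{Schr\"odinger block} of frequency $\lambda\ge1$ is a function $\eta\,m(D/\lambda)w$ of that frequency, where $m\in C_0^\infty$ and $\|w\|_{Y_a^b}\le1$ for some $\lambda$-potential $a$. A \emph{wave block} of frequency $\mu$ is a function of that frequency with $\|B\|_{H^{0,b}}\le1$. Both classes are invariant under space-time translations, if the cutoff is translated too.

\begin{proposition}\label{multi}
Let $u,v$ be Schr\"odinger blocks of frequencies $\lambda,\nu$, and let $B,B'$ be wave blocks of frequencies $\mu,\mu'$.

{\rm(1)} $\|Bu\|_2\lz(\mu\wedge\lambda)\lambda^{-1/2}$, and $\|S_{\le\kappa}(Bu)\|_2\lz\kappa\lambda^{-1/2}$ for $\kappa\ge1$.

{\rm(2)} If $M\gtrsim\lambda^2$, then $\|1_{|\tau+|\xi|^2|\ge M}\tilde u\|_2\lz M^{-1/2}$.

{\rm(3)} If $\lambda\simeq\nu\gtrsim\mu$ and $\Div B=0$, then $\cT(B,u,v)\lz\lambda^{1/2}\min\{\mu,\la\lambda^\gamma/\mu\ra^{1/2}\}$.

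{\rm(4)} If $\lambda\gg\nu$, then $\|uv\|_2\ls\nu^{1/2}$.

{\rm(5)} If $\lambda\gg\nu$ and $\mu'\ls\mu\simeq\lambda$, then
\[
\Bigl|\int Bu\bar v\,dz\Bigr|\lz\lambda^{-1}\nu^{1/2},\qquad\Bigl|\int BB'u\bar v\,dz\Bigr|\lz\lambda^{-1}\nu^{1/2}\mu'^{3/2}.
\]
\end{proposition}

\begin{proof}
In (1), (3) and (4) we may replace $w$ by a $\lambda$-solution, and similarly for $v$. Then $u$ is a sum of $O((\lambda/\ell)^3)$ packets. For $\ell=\lambda^{\gamma_1}$ this number is an arbitrarily small power of $\lambda$, since $\gamma_1<1$ is arbitrary. For bounded $\lambda$ we use Bernstein's inequality in place of Section 3.

(1) Split $B$ into pieces $B^j$ with spectra in balls of radius $\kappa$. Since $\hat\vartheta$ has compact support, $\vartheta_\kappa*|B|^2\ls\sum_j\vartheta_\kappa*|B^j|^2$. Also $\sum_j\|B^j\|_W^2\ls1$. Lemma \ref{lateral} and Proposition \ref{key} thus give
\[
\int(\vartheta_\kappa*|B|^2)|u|^2dz\lz\kappa^2/\lambda .
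\]
The first claim follows by taking $\kappa=\mu\wedge\lambda$. The second follows from $|S_{\le\kappa}(Bu)|^2\ls(\vartheta_\kappa*|B|^2)(\vartheta_\kappa*|u|^2)$.

(2) Split $w=w'+w''$ according as the temporal frequency of $\mathcal U_a^{-1}w$ is below or above $M$. Then $\|w''\|_2\ls M^{-1/2}$. By (1),
\[
\|(i\partial_t+\Delta)\eta\,m(D/\lambda)w'\|_2\lz M^{1/2}+\lambda^{1/2}\sum_{\kappa\ls\lambda}\kappa^{1-\sigma}\ls M^{1/2}.
\]
These two bounds imply (2).

(3) If $\mu>\lambda^{\gamma_1}$, use the second part of Corollary \ref{null} with $\ell=\lambda^{\gamma_1}$. Otherwise take $\ell=\lambda^\gamma\vee\mu$, and split $u$ and $v$ by a partition of unity $\chi_j$ on the scale $\ell$. Only pieces at distance $O(\ell)$ interact. By Lemma \ref{persist}, $\chi_j(D)u$ is $\|1_{|D-j|\ls\ell}U(0)\|_2$ times a packet, up to an error $O(\lambda^{-n})$ for any $n$. The same holds for $v$. The first part of the corollary and the Schwarz inequality in $j$ give (3).

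(4) This is the one dimensional bilinear virial argument; cf.\ \cite{PV,IT}. We may assume that $\nu$ is large and that the spectrum of $u$ lies in a ball $|\xi-\xi_0|\le c\lambda$. We cut off in frequency first the data of the two solutions, and then, on a larger set, the solutions themselves. By Lemma \ref{persist} this changes $u$ and $v$ by $O(\nu^{-2})$ in $L^\infty L^2$, which is acceptable by Bernstein's inequality. We obtain functions $U,U'$ with spectra in $|\xi-\xi_0|\le3c\lambda$ and $|\xi|\ls\nu$, which solve \eqref{trunc}, with their potentials $a,a'$, up to errors $O(1)$ in $L^\infty L^2$.

Let $\varrho(t,y)$ and $\jmath(t,y)$ be the integrals of $|U|^2$ and $2e\cdot(\Re\bar UDU-a|U|^2)$ over the plane $e\cdot x=y$. Define $\varrho',\jmath'$ likewise from $U',a'$. Differentiating $\iint_{y>y'+h}\varrho(t,y)\varrho'(t,y')dydy'$ in $t$, we find that uniformly in $h$
\[
\Bigl|\int_I\!\int\{\jmath(t,y+h)\varrho'(t,y)-\varrho(t,y+h)\jmath'(t,y)\}\,dydt\Bigr|\ls1 .
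\]
Put $Z=\sup_h\int_I\int\varrho(t,y+h)\varrho'(t,y)dydt$. The functions $(D-\xi_0)U$ and $DU'$ are superpositions of translates of $U$ and $U'$, of masses $O(c\lambda)$ and $O(\nu)$. Hence $\{2|\xi_0|-O(c\lambda+\nu+\lambda^\gamma)\}Z\ls1$, that is, $Z\ls1/\lambda$. Bernstein's inequality on the planes gives $\|uv\|_2\ls\nu Z^{1/2}+1\ls\nu^{1/2}$.

(5) We prove the second estimate; the first is the same with $B'$ omitted and $\mu'=1$. Let $\Pi$ and $\Pi'$ be the temporal multipliers $\chi(\tau/c\lambda^2)$ and $\chi(\tau/8c\lambda^2)$. They average time translates, so (1) and (4) survive their application. The integral of $\Pi B\cdot\Pi B'\cdot(1-\Pi')u\cdot\overline{\Pi v}$ vanishes. So we may assume that one factor is $(1-\Pi)B$, $(1-\Pi)B'$, $\Pi'u$ or $(1-\Pi)v$. Each of these is $\lz\lambda^{-1}$ in $L^2$, by the definition of $H^{0,b}$ and by (2).

In the first three cases the other factors contribute, respectively,
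\[
\|B'\|_\infty\|uv\|_2,\qquad\mu'^{3/2}\|u\|_{L^\infty L^2}\|Bv\|_2,\qquad\|B'\|_\infty\|Bv\|_2 .
\]
Each of these is $\lz\mu'^{3/2}\nu^{1/2}$. In the last case we need the same bound for $\|S_{\le C\nu}(BB'u)\|_2$. If $\mu'\le\nu$, this norm is $\ls\|B'\|_\infty\|S_{\le C'\nu}(Bu)\|_2\lz\mu'^{3/2}\nu\lambda^{-1/2}$. If $\mu'>\nu$, it is $\ls\nu^{3/2}\|B\|_{L^\infty L^2}\|B'u\|_2\lz\nu^{3/2}\mu'\lambda^{-1/2}$. Both bounds suffice.
\end{proof}

\section{Linearized equations for \textbf{MS-C}}
Let $A\in\cA^{\sigma,b}$ with $\sigma,b>1/2$, and let $I\ni0$ be a bounded interval. Choose $\gamma$ as in \eqref{gamma} for the exponent $\sigma\wedge2$, and note that $\gamma\sigma>1/2$. Then $A^\lambda=S_{\le\lambda^\gamma}A$ is a $\lambda$-potential. We define
\[
\|u\|_{\cS_A^\rho}^2=\sum_\lambda\lambda^{2\rho}\|u_\lambda\|_{Y^b_{A^\lambda}(I)}^2,\qquad\|f\|_{\cN_A^\rho}^2=\sum_\lambda\lambda^{2\rho}\|1_If_\lambda\|_{Y_{A^\lambda}^{-b'}}^2 .
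\]
Clearly $\cS_A^\rho\subset C(I;H^\rho)$ and $L^2(I;H^\rho)\subset\cN_A^\rho$. The second norm is also applied to the sequence
\begin{align*}
(\cR_Au)_\lambda&=S_\lambda\cV(A)u-2iA^\lambda\cdot\nabla u_\lambda\\
&=2i[S_\lambda,A^\lambda]\cdot\nabla u+2iS_\lambda((A-A^\lambda)\cdot\nabla u)+S_\lambda(|A|^2u).
\end{align*}

The exponents $b,b'$ are chosen as follows. We estimate multilinear forms by splitting the arguments into blocks and showing that each term is $O(N^{-\delta})$ for every $b>1/2$. By Bernstein's inequality, each term is $O(N^C)$ if $b$ is replaced by $0$ in one argument. We interpolate in that argument between $0$ and an exponent close to $1/2$. The term is then $O(N^{-\delta/2})$ when that argument is measured with some exponent $b'<1/2$, and the dyadic sums converge. Finally we decrease $b$ so that $b+b'<1$. This is done finitely many times, and we write $\cA^\sigma$ for $\cA^{\sigma,b}$.

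\begin{lemma}\label{nonlin}
Let $A,A'\in\cA^\sigma$ with $\sigma>1/2$.

{\rm(1)} If $|\rho|<\rho_\sigma$, then $\|\cR_Au\|_{\cN_A^\rho}\ls\|u\|_{\cS_{A'}^\rho}$.

{\rm(2)} If $1/2\le\rho<\rho_\sigma$, then $\|\partial_tA\cdot(\nabla-iA)u\|_{\cN_A^{\rho-1}}\ls\|u\|_{\cS_A^\rho}$.

{\rm(3)} If $\rho>1/2$ and $0<\sigma_1<\min\{\sigma+1,\ \rho+2,\ 2\rho+1/2\}$, then
\[
\|1_IPJ(u,A)\|_{H^{\sigma_1-1,-b'}}\ls\|u\|^2_{\cS_A^\rho}.
\]
The condition $\sigma_1<\rho+2$ is needed only for the terms in which one factor $u$ has a much higher frequency than all other factors of $J$.
\end{lemma}

\begin{proof}
We argue by duality and use Proposition \ref{multi}. Let $\lambda\ge\nu$ be the frequencies of the two Schr\"odinger blocks. In trilinear terms the wave is divergence free, so the derivative can be put on the block of frequency $\nu$.

(1) The Sobolev weights contribute at most $(\lambda/\nu)^r$, where $r=|\rho|\vee\frac12<\rho_\sigma$. By \eqref{comm} and Proposition \ref{multi}(3), the commutator with $A_\mu$, $\mu\ls\lambda^\gamma$, gives
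\begin{equation}\label{para}
\lambda^{-1}\mu^{1-\sigma}\lambda^{1/2}(\lambda^\gamma/\mu)^{1/2}\le\lambda^{(\gamma-1)/2}.
\end{equation}
The term with $A-A^\lambda$ gives $\lambda^{1/2-\gamma\sigma}$ if $\lambda\simeq\nu$. If $\lambda\gg\nu$, part (5) of the proposition gives
\[
(\lambda/\nu)^r\lambda^{-\sigma-1}\nu^{3/2}\le\lambda^{r-\sigma-1}+\lambda^{1/2-\sigma}.
\]
For $A_\mu\cdot A_{\mu'}u$ with $\mu\ge\mu'$ there are three cases. Parts (1), (5) and (1) give, respectively,
\begin{alignat*}{2}
&\mu^{-\sigma}(\mu\wedge\lambda)\,\mu'^{-\sigma}(\mu'\wedge\lambda)\,\lambda^{-1}&\qquad&\text{if }\lambda\simeq\nu,\\
&(\lambda/\nu)^r\lambda^{-\sigma-1}\nu^{1/2}\mu'^{3/2-\sigma}\ls\lambda^{r-\rho_\sigma}&&\text{if }\mu\simeq\lambda\gg\nu,\\
&(\lambda/\nu)^r\mu^{-2\sigma}(\lambda\nu)^{1/2}\ls\mu^{r+1/2-2\sigma}&&\text{if }\mu\simeq\mu'\gg\lambda .
\end{alignat*}
All these quantities are $O(N^{-\delta})$.

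(2) Let $\lambda_1$, $\lambda_2$ and $\kappa$ be the frequencies of $u$, of the output and of $\partial_tA$. The weight is now $(\kappa/\lambda_2)(\lambda_2/\lambda_1)^\rho$. If $\kappa\ls\lambda$, it is $O((\lambda/\nu)^\rho)$ because $\rho\ge1/2$, and the bounds in (1) apply. The trilinear terms with $\kappa\ls\lambda^\gamma$, which are not among those, give \eqref{para} again. If $\kappa\gg\lambda$, we are in the last case above and obtain $\mu^{1-2\sigma}(\lambda_2/\lambda_1)^{\rho-1/2}\ls\mu^{\rho+1/2-2\sigma}$.

(3) Let $\mu$ be the frequency of the test function. The term $P(\bar u\nabla u)$ gives $\mu^{\sigma_1-3/2}\lambda^{1-2\rho}$ if $\lambda\simeq\nu\gtrsim\mu$, and $\lambda^{\sigma_1-2-\rho}\nu^{3/2-\rho}$ if $\lambda\gg\nu$. The term $A_\kappa|u|^2$ gives
\begin{alignat*}{2}
&\mu^{\sigma_1-1}\kappa^{-\sigma}(\lambda\nu)^{1/2-\rho}&\qquad&\text{if }\mu\ls\kappa,\\
&\mu^{\sigma_1}\kappa^{1-\sigma}\lambda^{-1-2\rho}\ls\lambda^{\sigma_1-1/2-2\rho}&&\text{if }\kappa\ll\mu\ls\lambda\simeq\nu,\\
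&\lambda^{\sigma_1-2-\rho}\kappa^{3/2-\sigma}\nu^{1/2-\rho}&&\text{if }\kappa,\nu\ll\mu\simeq\lambda .
\end{alignat*}
Again all these quantities are $O(N^{-\delta})$.
\end{proof}

We now solve the linear problem
\begin{equation}\label{lin}
i\partial_tu=\cH(A)u+f,\qquad u(0)=u_0 .
\end{equation}

\begin{proposition}\label{linear}
Let $A\in\cA^\sigma$, $\sigma>1/2$ and $|\rho|<\rho_\sigma$.

{\rm(1)} Every solution $u\in\cS_A^\rho\cap L^\infty H^{1/2}$ of \eqref{lin} satisfies $\|u\|_{\cS_A^\rho}\ls\|u_0\|_{H^\rho}+\|f\|_{\cN_A^\rho}$.

{\rm(2)} Let $1/2<r<\rho_\sigma+1$, $u_0\in H^r$ and $f\in L^2(I;H^r)$. Then \eqref{lin} has a solution in $C(I;H^r)$, which is unique in $L^\infty H^{1/2}$. It belongs to $\cS_A^\rho$ if $\rho\le r$, and
\[
\|u\|_{L^\infty H^r}\ls\|u_0\|_{H^r}+\|f\|_{L^1H^r}.
\]

{\rm(3)} In {\rm(2)} let $r\le3/2$. Let $v$ be a Schr\"odinger block of frequency $\lambda$, and $B$ a divergence free wave block of frequency $\mu\ls\lambda$. Then
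\[
\cT(B,1_Iu_\lambda,v)\lz\mu^{1/2}(\lambda^{1/2+\gamma/6-r}+\lambda^{-1/2})(\|u_0\|_{H^r}+\|f\|_{L^1H^r}).
\]
\end{proposition}

\begin{proof}
(1) The function $u_\lambda$ solves \eqref{trunc} with $a=A^\lambda$ and source $(\cR_Au)_\lambda+f_\lambda$. On a short interval the first part of the source is absorbed, by Lemmas \ref{KG} and \ref{nonlin}(1). We then cover $I$ by overlapping short intervals.

(2) First replace $A$ by $S_{\le n}A$, and let $u_0\in H^\infty$ and $f=0$. Then $u\in C^2(I;H^\infty)$, and $\partial_tu$ solves \eqref{lin} with source $2i\partial_tA\cdot(\nabla-iA)u$. If $r>3/2$, then (1) and Lemmas \ref{fixed}(2) and \ref{nonlin}(2) give, uniformly in $n$,
\begin{equation}\label{dt}
\|u\|_{\cS_A^{r-1}}+\|\partial_tu\|_{\cS_A^{r-2}}\ls\|u_0\|_{H^r}.
\end{equation}
By Lemma \ref{fixed}(2) the propagator is bounded on $H^r$. Smaller $r$ follow by interpolation with the conservation of the $L^2$ norm, and $f$ is included by Duhamel's formula.

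A weak limit as $n\to\infty$ gives a solution with the same bounds; note that $(S_{\le n}A)^\lambda=A^\lambda$ for large $n$. Continuity in $H^r$ is clear for more regular data, and follows in general by density. Finally, let $u\in L^\infty H^{1/2}$ solve the homogeneous equation. By Lemma \ref{fixed}(2), $\la u(t),w(t)\ra$ is constant for every homogeneous solution $w$ with $H^\infty$ data at some time. This proves uniqueness.

(3) By Duhamel's formula and Minkowski's inequality we may assume $f=0$ and $\|u_0\|_{H^r}=1$. The bound in Proposition \ref{multi}(3) is $O(\mu^{1/2}\lambda^{1/2+\gamma/6})$. The solution with data $(1-S_{\le\lambda})u_0$ has norm $O(\lambda^{1/2-r})$ in $\cS_A^{1/2}$, so it satisfies the claim.

Now let $u$ have data $S_{\le\lambda}u_0$, and let $\eta=1$ on $I$. By \eqref{dt} with an exponent slightly above $3/2$, the function $\partial_t(\eta u_\lambda)$ is a sum of blocks with coefficients $O(\lambda^{2-r})$. With $\Pi$ as in Section 4, $(1-\Pi)(\eta u_\lambda)$ is thus a superposition of time translates of blocks, of mass $O(\lambda^{-r})$. It therefore satisfies the claim. Finally $\|\Pi(\eta u_\lambda)\|_2\lz\lambda^{-3/2}$ by Proposition \ref{multi}(2) and the bound in $\cS_A^{1/2}$. This part contributes $\lz\lambda^{-1/2}\|Bv\|_2\lz\lambda^{-1/2}\mu^{1/2}$.
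\end{proof}

\section{Existence of the solution}
We first show that the regularity of the data propagates.

\begin{proposition}\label{reg}
Let $s>1/2$ and let \eqref{range} hold. Let $(u,A)$ solve \textbf{\textup{MS-C}} on $I=[0,T]$, $T\le1$, with data in $X^{s,\sigma}$. Suppose that $u\in L^\infty H^{s_0}$ and $A\in\cA^{\sigma_0}(I)$ for some $s_0,\sigma_0>1/2$. Then $(u,A,\partial_tA)\in C(I;X^{s,\sigma})$ and $A\in\cA^{\sigma\wedge2}(I)$. Moreover there is $\eps>0$ with the following properties.

{\rm(1)} The propagator of $\cH(A)+\phi(u)$ is bounded on $H^s$ and on $H^{s+\eps}$.

{\rm(2)} The Duhamel term of $(\partial_t^2-\Delta+1)A=PJ+A$ and its time derivative are bounded in $H^{\sigma+\eps}\oplus H^{\sigma+\eps-1}$ on $I$.

All bounds depend only on the exponents and on the norms in the hypothesis.
\end{proposition}

\begin{proof}
\emph{The case $\sigma<s+2$.} Consider the open convex set
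\[
\mathcal P=\{(r,\varsigma);\ r,\varsigma>1/2,\ r<\rho_\varsigma+1,\ \varsigma<\min\{r+2,2r+1/2\}\}.
\]
It contains $(s,\sigma)$. After decreasing $s_0$ and $\sigma_0$ we may assume that $(s_0,\sigma_0)\in\mathcal P$, $s_0\le s$ and $\sigma_0\le\sigma$.

Suppose that $u\in L^\infty H^r$ and $A\in\cA^\varsigma(I)$ at some point $(r,\varsigma)$ of the segment joining these two points. By Lemma \ref{fixed}(1), Proposition \ref{linear}(2) and Gronwall's inequality, the propagator of $\cH(A)+\phi(u)$ is bounded and strongly continuous on $H^{r'}$ for $r\le r'\le r+\eps$. By uniqueness it maps $u_0$ to $u$. Next, since $\varsigma<\min\{\rho_\varsigma+2,2\rho_\varsigma+1/2\}$, we can choose $\rho\le r$ such that
\[
1/2<\rho<\rho_\varsigma,\qquad\varsigma<\min\{\rho+2,2\rho+1/2\}.
\]
Then $u\in\cS_A^\rho$. By Lemmas \ref{nonlin}(3) and \ref{KG}, the Duhamel term of $A$ lies in $\cA^{\varsigma+\eps}(I)$. The number $\eps$ can be chosen uniformly on the segment. So we reach $(s,\sigma)$ in finitely many steps, and one more step gives (1) and (2).

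\emph{The case $\sigma\ge s+2$.} Here $s>3/2$. Choose $\varsigma$ with $\sigma-1<\varsigma<s+2$. The first case applies to $(s,\varsigma)$ and gives $u\in\cS_A^s$ and $A\in\cA^\varsigma(I)$. It remains to prove (2), which also implies continuity in $X^{s,\sigma}$. Let $\sigma<\sigma_1<\min\{\varsigma+1,2s+1/2\}$. By Lemma \ref{nonlin}(3) and $P(v\nabla u)=-P(u\nabla v)$, we only have to consider the sources
\[
G=P(\bar u_\lambda\nabla u_\nu)\quad\text{and}\quad G=P(A_\kappa\bar u_\lambda u_\nu),\qquad\kappa,\nu\ll\lambda,
\]
and their complex conjugates.

Extend $A$ to an element of $\cA^\varsigma$. Extend $u$ by solving \eqref{lin} with $f=1_I\phi(u)u$ and multiplying by a cutoff in time. Since $H^s$ is an algebra and $\varsigma>s+1$, we then have
\[
(i\partial_t+\Delta)u=2i\Div(Au)+F,\qquad u,\ F,\ \Omega A,\ \partial_tA\in L^\infty(\R;H^s).
\]
Let $Q_M$ be the multiplier $1-\chi((\tau+|\xi|^2)/M)$. Conjugation by $e^{it\Delta}$ shows that it is bounded on $L^\infty H^s$, and that $\|Q_Mv\|\ls M^{-1}\|Q_M(i\partial_t+\Delta)v\|$ in this norm. For any $M\simeq\lambda^2$ we first obtain $\|Q_MS_{\le C\lambda}u\|_{L^\infty H^s}\ls\lambda^{-1}$.

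We improve this bound by splitting $A=A^{\rm lo}+A^{\rm hi}$, where $A^{\rm lo}$ is smoothly localized to $|\xi|\ll\lambda$ and $|\tau|\ll M$. Then $\|A^{\rm hi}\|_{L^\infty H^s}\ls\lambda^{-1}$. In $Q_MS_{\le C\lambda}(A^{\rm lo}u)$ we may replace $u$ by $Q_{M/4}S_{\le4C\lambda}u$, which is $O(\lambda^{-1})$. Hence
\[
\|Q_MS_{\le C\lambda}u\|_{L^\infty H^s}\ls\lambda^{-2}.
\]

By Bernstein's inequality, $\|G\|_{L^\infty L^2}\ls g_\lambda:=\lambda^{-s}+\lambda^{5/2-2s}$. Take $M=c\lambda^2$. If we apply $Q_M$ to $u_\lambda$ or to $u_\nu$, or $1-\chi(\tau/M)$ to $A_\kappa$, this bound improves to $\lambda^{-2}g_\lambda$. The remaining part of $G$ has temporal frequency $|\tau|\simeq\lambda^2$, and so does its image under $e^{\pm it\Omega}$. That image is therefore the time derivative of a function of size $O(\lambda^{-2}g_\lambda)$ in $L^\infty L^2$. Altogether,
\[
\sup_{t\in I}\Bigl\|\int_0^te^{\pm it'\Omega}G(t')dt'\Bigr\|_{H^{\sigma_1-1}}\ls\lambda^{\sigma_1-3-s}+\lambda^{\sigma_1-1/2-2s}.
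\]
Both exponents are negative, so we can sum over $\kappa,\nu\ll\lambda$ and then over $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}. Part {\rm1}]
We use the following consequence of \cite[Theorems 1.1 and 1.2]{NW2}. Data in $\bigcap_kX^{k,k}$ generate a global solution which is continuous in every $X^{k,k}$. It conserves $\|u\|_2$ and the energy
\begin{equation}\label{energy}
\|(\nabla-iA)u\|_2^2+\tfrac12\bigl(\|\nabla\phi\|_2^2+\|\partial_tA\|_2^2+\|\nabla A\|_2^2\bigr).
\end{equation}
Let $(u,A)$ be the solution with data $S_{\le n}(u_0,A_0,A_1)$, and fix $1/2<s_0\le\min\{s,\sigma,1\}$. The functions
\[
h(T)=\|1_{[0,T]}(PJ+A)\|_{H^{s_0-1,b-1}},\qquad l(T)=\|u\|_{L^\infty(0,T;H^{s_0})}
\]
are continuous, and $h(0)=0$. As long as $T\le1$ and $h(T)\le1$, Lemma \ref{KG} bounds $A$ in $\cA^{s_0}([0,T])$. We apply Section 5 with $\sigma=\sigma_1=\rho=r=s_0$ and obtain
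\[
l(T)\le C(1+Tl(T)^3),\qquad h(T)\le CT^{1-b-b'}\la l(T)\ra^6,
\]
where $C$ depends only on the norm of the data in $X^{s_0,s_0}$. By continuity, $h\le1$ and $l\le2C$ on an interval $I=[0,T]$ which depends only on this norm.

As $n\to\infty$, a subsequence converges weakly-star in $L^\infty H^{s_0}\times\cA^{s_0}(I)$. By the equations and the Ascoli-Arzel\`a theorem, it also converges in $C(I;H^r_{\rm loc})$ for some $r>1/2$. This allows us to pass to the limit in $\cV(A)u$, $\phi(u)u$ and $J$ in the sense of distributions. The same holds for $PJ$, since $J$ is bounded in $L^\infty H^{-2}$. The limit solves \textbf{MS-C}, and Proposition \ref{reg} gives (1).

If $s,\sigma\ge1$, the conservation laws bound the smooth solutions in $X^{1,1}$ on every bounded interval. The argument can then be repeated with a fixed time step, so that $T$ is arbitrary.
\end{proof}

\section{Uniqueness and continuous dependence on the data}

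\begin{proposition}\label{diff}
Assume \eqref{range} and \eqref{curve}. Let $(u,A)$ and $(u',A')$ be solutions as in Proposition {\rm\ref{reg}}, and put $v=u-u'$, $B=A-A'$. Then
\[
\|(v,B,\partial_tB)\|_{L^\infty(I;X^{0,1/2})}\ls\|(v,B,\partial_tB)(0)\|_{X^{0,1/2}} .
\]
\end{proposition}

\begin{proof}
We have $A,A'\in\cA^{\sigma\wedge2}(I)$, $u\in\cS_A^{1/2}$ and $u'\in\cS_{A'}^{1/2}$. Put $r=s\wedge1$. By \eqref{curve} we can choose $\gamma$ so that $1/2+\gamma/6<r$; if $\sigma>2$ we use here that $s>3/4$.

Let $w\in\{u,u'\}$ and $A''\in\{A,A'\}$. For divergence free fields $F,F'$ and any function $g$, we claim that
\begin{gather}
\Bigl|\int_I\!\int F\cdot\nabla w\,\bar g\Bigr|+\Bigl|\int_I\!\int F\cdot A''w\bar g\Bigr|\ls\|F\|_{H^{1/2,b}}\|g\|_{\cS_A^0},\label{d1}\\
\Bigl|\int_I\!\int F\cdot F'|w|^2\Bigr|\ls\|F\|_{H^{1/2,b}}\|F'\|_{H^{1/2,b}}.\label{d2}
\end{gather}
Normalize the right-hand sides and decompose dyadically. If $w$ and $g$ have comparable frequencies $\lambda$, the first integral is $\lz\lambda^{1/2+\gamma/6-r}+\lambda^{-1/2}$ by Proposition \ref{linear}(3). If their frequencies are $\lambda\gg\nu$ in some order, it is $\lz\lambda^{-3/2}\nu$ by Proposition \ref{multi}(5). For the other two integrals we use Proposition \ref{multi}(1), which gives
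\[
\|F_\mu w_\lambda\|_2\lz(\mu\vee\lambda)^{-1/2},\qquad\|A''_\kappa g_\nu\|_2\lz(\kappa\vee\nu)^{-\delta}.
\]
Every term is $O(N^{-\delta})$. This proves the claim, and as in Section 5 we may replace $b$ by $b'$ in any one of $F,F',g$.

The difference $v$ solves \eqref{lin} with
\[
f=2iB\cdot\nabla u'+B\cdot(A+A')u'+\phi(u)u-\phi(u')u'.
\]
By \eqref{d1} and Lemma \ref{fixed}(1), $\|f\|_{\cN_A^0}\ls\|B\|_{\cA^{1/2}(I)}+T^{1/2}\|v\|_{L^\infty L^2}$. By Lemma \ref{nonlin}(1), both $\cR_Au$ and $\cR_Au'$ lie in $\cN_A^0$. The equations for the $v_\lambda$ thus show that $v\in\cS_A^0$, and Proposition \ref{linear}(1) gives
\[
\|v\|_{\cS_A^0}\ls\|v(0)\|_2+\|B\|_{\cA^{1/2}(I)}+T^{1/2}\|v\|_{\cS_A^0}.
\]
For the Maxwell part we have
\[
P(J(u,A)-J(u',A'))=2P\bigl\{\Im\bar v\nabla(u+u')-B|u|^2-A'\Re\bar v(u+u')\bigr\}.
\]
So \eqref{d1}, \eqref{d2} and Lemma \ref{KG} give
\[
\|B\|_{\cA^{1/2}(I)}\ls\|(B,\partial_tB)(0)\|_{H^{1/2}\oplus H^{-1/2}}+T^{1-b-b'}\bigl(\|v\|_{\cS_A^0}+\|B\|_{\cA^{1/2}(I)}\bigr).
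\]
These two inequalities prove the proposition for small $T$. In general we subdivide $I$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}. Part {\rm2}]
Uniqueness follows from Proposition \ref{diff}. Let a sequence of data converge in $X^{s,\sigma}$. The solutions $(u^n,A^n)$ exist on a common interval $I$, satisfy Proposition \ref{reg} uniformly, and converge in $C(I;X^{0,1/2})$. It remains to see that their high frequencies are uniformly small in $C(I;X^{s,\sigma})$. For $A^n$ this follows from Proposition \ref{reg}(2) and the convergence of the data. For $u^n$, Proposition \ref{reg}(1) gives
\[
\|(1-S_{\le\lambda})u^n\|_{L^\infty H^s}\ls\|(1-S_{\le\nu})u_0^n\|_{H^s}+(\nu/\lambda)^\eps\|u_0^n\|_{H^s}.
\]
We take first $\nu$ and then $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}. Part {\rm3}]
Let $3/4<r<s\wedge1$, so that $u\in L^\infty H^r$ and $A\in L^\infty H^\sigma$. For $\mu\ge2$ the operator $S_\mu P$ is bounded on $L^1(\R^3)$. Putting the derivative on the factor of lower frequency, we get $\|S_\mu P(\bar u\nabla u)\|_{L^1_x}\ls\mu^{1-2r}$. In $S_\mu(A|u|^2)$ one factor has frequency $\gtrsim\mu$. With $S=1-S_{\le c\mu}$ we thus have
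\[
\|S_\mu(A|u|^2)\|_{L_x^1}\ls\|SA\|_{L^2_x}\|u\|_{L_x^4}^2+\|A\|_{L_x^3}\|Su\|_{L_x^{12/5}}\|u\|_{L_x^4}\ls\mu^{-\sigma}+\mu^{1/4-r}.
\]
Also $S_1PJ\in L^\infty L^2$. We pair these bounds with the $L^2L^\infty$ estimate of Lemma \ref{lateral} and choose $b'$ as in Section 5. This gives $1_IPJ\in H^{\sigma_0-1,-b'}$ whenever
\[
1/2<\sigma_0<\min\{2r-1,\ \sigma,\ r-1/4\}.
\]
Lemma \ref{KG} now yields \eqref{class}.
\end{proof}

\section{Norm inflation}
All solutions in this section are the smooth global ones from Section 6. We fix $h_0\in C_0^\infty(\R^3;\mathbb C)$ and a divergence free field $a_0\in C_0^\infty(\R^3;\R^3)$ such that neither $h_0\nabla|a_0|^2$ nor $\rot\Im(\bar h_0\nabla h_0)$ vanishes identically. For $m,n\ge0$ and large $\lambda$ we put
\[
h=m\lambda^{3/2}h_0(\lambda x),\qquad a=n\lambda^{3/2}a_0(\lambda x).
\]
Lebesgue norms in this section are taken in $x$.

\begin{proof}[Proof of Theorem {\rm\ref{ill}} for $\sigma<1/2$]
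As in \cite{CCT}, we compare with an equation without dispersion. Take the data $(h,a,0)$ with $m=\eps'\lambda^{-s}$ and $n=M\lambda^{-1/2}$, where $\eps'$ is small and $1\ll K\ll M$. Their norm in $X^{s,\sigma}$ is $O(\eps')$ as $\lambda\to\infty$.

The energy \eqref{energy} is $O(M^2\lambda)$. For $0\le t\le t_0=K(M\lambda)^{-2}$ it follows that
\[
\|A-a\|_2\ls M\lambda^{-3/2},\qquad\|A-a\|_6\ls M\lambda^{1/2},\qquad\|\phi\|_\infty\ls\|u\|_2\|\nabla|u|\|_2\ls M.
\]
Hence $\|A-a\|_4\ls M$, $\|A\|_2\ls M\lambda^{-1/2}$ and $\||A|^2-|a|^2\|_2\ls M^2\lambda^{1/4}$. Let $w=e^{-it|a|^2}h$. Then $\|w\|_\infty\ls\lambda^{3/2}m$, $\|\nabla w\|_\infty\ls K\lambda^{5/2}m$ and $\|\Delta w\|_2\ls K^2\lambda^2m$. The flow of $\cH(A)+\phi$ is unitary, so
\[
\|(u-w)(t_0)\|_2\le\int_0^{t_0}\|(i\partial_t-\cH(A)-\phi)w\|_2dt\ls\Bigl(\frac{K^3}{M^2}+\frac{K^2}M+\frac K{\lambda^{1/4}}\Bigr)m .
\]
For large $K$ we have $\|\nabla w(t_0)\|_2\gtrsim K\lambda m$. Together with the bounds for $\|w\|_2$ and $\|\Delta w\|_2$, this shows that $\|1_{|D|\ge cK\lambda}w(t_0)\|_2\gtrsim m$. Choosing $K$, $M$ and $\lambda$ large in this order, we get $\|u(t_0)\|_{H^s}\gtrsim\eps'K^s$, which is arbitrarily large.
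\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{ill}} for $\sigma\ge1/2$]
Fix a real $g\in C_0^\infty$, small in $H^s$, such that $g(0)\ne0$ and $a_0\cdot\nabla g(0)\not\equiv0$. Constants may depend on $g$. Let $(u^0,A^0)$ and $(u,A)$ be the solutions with data $(g,0,0)$ and $(g+h,a,0)$, where $m,n\le\lambda^{-1/2}$. Then $v=u-u^0$ and $B=A-A^0$ satisfy
\begin{gather}
i\partial_tv=\cH(A)v+(\cV(A)-\cV(A^0))u^0+\phi(u)u-\phi(u^0)u^0,\label{v}\\
(\partial_t^2-\Delta)B=2P\bigl\{\Im\bar v\nabla(v+2u^0)-B|u|^2-A^0\Re\bar v(u+u^0)\bigr\}.\label{B}
\end{gather}
Write $|f|_k=\|\la D/\lambda\ra^kf\|_2$. By scaling, for $k\ge2$,
\[
|f_1f_2|_k\ls\lambda^{3/2}|f_1|_k|f_2|_k,\qquad|\omega^{-2}(f_1f_2)f_3|_k\ls\lambda|f_1|_k|f_2|_k|f_3|_k .
\]
Multiplication by $u^0$, $A^0$ or their derivatives is bounded in these norms.

Put $V=|v|_4$ and $E=|B|_4+\lambda^{-1}|\partial_tB|_3$. In the energy estimate for \eqref{v}, the top order term of $A\cdot\nabla v$ drops out because $\Div A=0$. As long as $V+E\ls\lambda^{-1/2}$, we therefore have
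\begin{align*}
V(t)&\ls m+\int_0^t(\lambda^2V+E+\lambda^{3/2}E^2)\,dt',\\
E(t)&\ls n+\int_0^t(\lambda E+\lambda^{-1}V+\lambda^{3/2}V^2)\,dt'.
\end{align*}
Moreover $|\partial_tv|_2$ is bounded by the first integrand. By continuity, $V+E\ls m+n$ for $0\le t\le c\lambda^{-2}$. Let $S=1-S_{\le\lambda}$.

\emph{The case $\sigma<\max\{s-2,(2s-1)/4\}$.} Take $m=0$ and $n=\lambda^{-\sigma}/\log\lambda$, and put $q=n+\lambda^{3/2}n^2$. Then $V\ls\lambda^{-2}q$, $|\partial_tv|_2\ls q$ and $|\partial_tB|_3\ls\lambda n$. Differentiating \eqref{v} in $t$, we get $\|\partial_t^2v\|_2\ls\lambda^2q$. On the other hand,
\[
i\partial_tv(0)=2ia\cdot\nabla g+|a|^2g .
\]
The first term is imaginary and the second is real. After rescaling they tend to nonzero functions of compact support, whose spectra are unbounded. Hence $\|S\partial_tv(0)\|_2\gtrsim q$. By Taylor's formula at $t=c'\lambda^{-2}$, with $c'$ small,
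\[
\|v(t)\|_{H^s}\gtrsim\lambda^{s-2}q\ge(\log\lambda)^{-2}(\lambda^{s-2-\sigma}+\lambda^{s-1/2-2\sigma})\to\infty .
\]

\emph{The case $\sigma>\min\{s+3,2s+1/2\}$.} Take $n=0$ and $m=\lambda^{-s}/\log\lambda$, and put $p=m+\lambda^{5/2}m^2$. Then $E\ls\lambda^{-3}p$ and $|\partial_tv|_2\ls\lambda^2m$. Differentiating \eqref{B} in $t$, we get $\|\partial_t^3B\|_2\ls\lambda^2p$. On the other hand,
\[
\partial_t^2B(0)=2P\Im(\bar h\nabla h)+4P\Im(\bar h\nabla g).
\]
The fields $\Im(\bar h_0\nabla h_0)$ and $(\Im\bar h_0)\nabla g(0)$ have compact support and nonzero curl. So after applying $S$, the two terms have $L^2$ norms $\simeq\lambda^{5/2}m^2$ and $\simeq m$. Their ratio tends to $0$ or to $\infty$, and hence $\|S\partial_t^2B(0)\|_2\gtrsim p$. At $t=c'\lambda^{-2}$ we obtain
\[
\|\partial_tB(t)\|_{H^{\sigma-1}}\gtrsim\lambda^{\sigma-3}p\ge(\log\lambda)^{-2}(\lambda^{\sigma-3-s}+\lambda^{\sigma-1/2-2s})\to\infty .
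\]

In both cases $(h,a,0)\to0$ in $X^{s,\sigma}$, the solution $(u^0,A^0)$ stays bounded, and $g$ is arbitrarily small. This proves the theorem.
\end{proof}

\end{document}
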